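\documentclass[reqno,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbD}{{\mathbb{D}}}
\newcommand{\bbG}{{\mathbb{G}}}
\newcommand{\calC}{{\mathcal{C}}}
\newcommand{\calB}{{\mathcal{B}}}
\newcommand{\ol}{\overline}
\newcommand{\veps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\begin{document}
\title[Continuation of Szeg\H{o} Functions]{Analytic Continuation of Szeg\H{o} Functions and of Generating Functions for Verblunsky Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

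\begin{abstract}
Let $D$ be the Szeg\H{o} function of a measure on the unit circle and $S$ the generating function of its Verblunsky coefficients. We find all domains, larger than the unit disk, to which $S$ continues analytically if and only if $D^{-1}$ does. They are those whose complement misses the circle and is closed under the product $z_1\bar z_2z_3$. This extends a theorem of Simon from poles to arbitrary singularities, with a bound on the singular set that is always attained. We also prove the equivalence for algebraic-logarithmic branch points, and for multivalued functions with countably many singularities on all sheets together.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

We study orthogonal polynomials on the unit circle \cite{OPUC} whose recursion coefficients decay rapidly. Let $\bbD=\{z\mid\abs{z}<1\}$. Unless we say otherwise, our measures are probability measures on $\partial\bbD$ with
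\begin{equation}\label{meas}
d\mu=w(\theta)\,\frac{d\theta}{2\pi},\qquad \int\log w(\theta)\,d\theta>-\infty .
\end{equation}
Such a measure is determined by its Szeg\H{o} function,
\begin{equation}
D(z)=\exp\biggl(\int\frac{e^{i\theta}+z}{e^{i\theta}-z}\,\log w(\theta)\,\frac{d\theta}{4\pi}\biggr).
\end{equation}
It is also determined by its Verblunsky coefficients $\alpha_n\in\bbD$, which appear in the recursion for the monic orthogonal polynomials:
\begin{equation}\label{szego}
\Phi_{n+1}=z\Phi_n-\bar\alpha_n\Phi_n^*,\qquad \Phi_n^*=z^n\Phi_n^\#,\qquad F^\#(z)=\ol{F(1/\bar z)}.
\end{equation}
Put $a_0=1$, $a_n=-\alpha_{n-1}$, and
\begin{equation}
S(z)=\sum_{n=0}^\infty a_nz^n,\qquad f(z)=\frac{D(0)}{D(z)},\qquad r=\frac{f}{f^\#}.
\end{equation}
For $K\subset\bbC\setminus\{0\}$, let
\begin{equation}
\bbG^{(2k+1)}(K)=\{\lambda_0\bar\lambda_1\lambda_2\cdots\bar\lambda_{2k-1}\lambda_{2k}\mid\lambda_i\in K\}.
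\end{equation}
Following \cite{Sim}, we write $\bbG(K)$ for the union of these sets over $k\ge0$, and $\bbG_3(K)$ for the union over $k\geq1$.

The question is how the singularities of $S$ and of $D^{-1}$ constrain each other. The following is known.
\begin{itemize}
\item[A.] Nevai-Totik \cite{NT} showed, for any probability measure of infinite support and any $R>1$, that
\begin{equation}\label{decay}
\limsup_{n\to\infty}\,\abs{\alpha_n}^{1/n}\le R^{-1}<1
\end{equation}
holds if and only if \eqref{meas} holds and $D^{-1}$ is analytic in $\abs{z}<R$.

\item[B.] Barrios-L\'opez-Saff \cite{BLS} matched a single simple pole of $S$ on the circle of convergence with one of $D^{-1}$.

\item[C.] Deift-\"Ostensson \cite{DO} and Mart\'inez-Finkelshtein, McLaughlin, and Saff \cite{MMS} showed that \eqref{decay} makes $r-S$ analytic in $1-\delta<\abs{z}<R^3$. In \cite{MMS} there is also a convergent series for $\alpha_n$ in terms of $r$, and a study of an essential singularity on the circle of convergence.

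\item[D.] Simon \cite{Sim} proved that $S$ is meromorphic in $\bbC$ if and only if $D^{-1}$ is, poles on $\partial\bbD$ being excluded, and that the two sets of poles obey $T_D\subset\bbG(T_S)$ and $T_S\subset\bbG(T_D)$. He suggested the study of branch cuts, such as the one produced by $\alpha_n\sim n^\beta R^{-n}$. See \cite{SimRev} for a review that includes Jacobi matrices.
\end{itemize}

Thus C allows any kind of singularity but stops at radius $R^3$, while D is global but allows only poles. Our aim is to remove both restrictions and to find exactly how far the equivalence goes. Let $\Omega\supsetneq\bbD$ be a domain, that is, a connected open set. We will prove that analytic continuation of $S$ to $\Omega$ is equivalent to that of $D^{-1}$, for all measures, precisely when
\begin{equation}\label{cond}
\ol{\bbD}\subset\Omega\qquad\text{and}\qquad z_1,z_2,z_3\notin\Omega\ \Longrightarrow\ z_1\bar z_2z_3\notin\Omega .
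\end{equation}
For every other $\Omega$, both implications fail. We will also treat branch points, and we will follow $S$ and $D^{-1}$ onto all sheets of their Riemann surfaces, where singularities of a new kind appear.

There are two classical analogs. One is Hadamard's multiplication theorem \cite{Had}, which M\"uller \cite{Mul} extended to general open sets and Li-Sauzin-Sun \cite{LSS} extended to all sheets. The other is the analyticity in a cut plane of the Jost function of a superposition of Yukawa potentials; see \cite{CS}.

Section~\ref{s2} gives two series on which everything rests, and Section~\ref{s3} looks at two examples. The theorems are stated in Section~\ref{s4} and proven in Sections~\ref{s5}--\ref{s8}.

\section{The Series Result}\label{s2}

Assume \eqref{decay}. With $f_n=\Phi_n^*$, the recursion \eqref{szego} reads
\begin{equation}\label{rec}
\begin{pmatrix}f_n\\ f_n^\#\end{pmatrix}
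=\begin{pmatrix}1&a_nz^n\\ \bar a_nz^{-n}&1\end{pmatrix}
\begin{pmatrix}f_{n-1}\\ f_{n-1}^\#\end{pmatrix},\qquad f_0=1 .
\end{equation}
The $f_n$ have no zeros in $\ol\bbD$, and $f_n\to f$ in $\bbD$ by Szeg\H{o}'s theorem \cite[Theorem~2.4.1]{OPUC}. By \eqref{rec}, the convergence is uniform on $\ol\bbD$, and $\abs{f}\ge\prod_{j\ge1}(1-\abs{a_j})>0$ on $\partial\bbD$. So $r$ has a Laurent series $\sum c_nz^n$ in $1-\delta<\abs{z}<R$. Let $r_+=\sum_{n\ge0}c_nz^n$ and $r_-=r-r_+$. Then
\begin{equation}\label{fr}
f=f^\#\,(r_++r_-),
\end{equation}
where $f^\#$, $1/f^\#$, and $r_-$ are analytic in $\abs{z}>1-\delta$. Hence $f$ and $r_+$ continue to the same domains containing $\ol\bbD$, and they have the same poles with the same orders. It remains to compare $r_+$ with $S$.

Write $[F]_n$ for the $n$th Taylor coefficient of $F$. Let $P(x)=\sum_jP_j\,x_0^{j_0}\cdots x_{2k}^{j_{2k}}$ be analytic in $\bbD^{2k+1}$, and let $F_0,\dots,F_{2k}$ be analytic near $\ol\bbD$. Define
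\begin{equation}\label{form}
P[F_0,\dots,F_{2k}](z)=\sum_{n\ge0}z^n\sum_jP_j\prod_{i=0}^{2k}\,[F_i]_{n+j_i}.
\end{equation}
We write $P[F]$ for the case where $F_i=F$ for even $i$ and $F_i(z)=\ol{F(\bar z)}$ for odd $i$. If $[F_i]_n=\int\lambda^{-n}d\nu_i(\lambda)$ for complex measures $\nu_i$ with compact support in $\abs{\lambda}>1$, then for $\abs{z}\le1$,
\begin{equation}\label{int}
P[F_0,\dots,F_{2k}](z)=\int\frac{P(\lambda_0^{-1},\dots,\lambda_{2k}^{-1})}{1-z/(\lambda_0\cdots\lambda_{2k})}\,d\nu_0(\lambda_0)\cdots d\nu_{2k}(\lambda_{2k}).
\end{equation}
The kernels we need are $A_0=B_0=1$ and
\begin{align}
A_k(x)&=(-1)^k\prod_{i=1}^k\frac{x_0\cdots x_{2i-1}}{(1-x_0\cdots x_{2i-1})(1-x_{2i-1}\cdots x_{2k})},\label{A}\\
B_k(x)&=\prod_{i=1}^k\frac{x_{2i-2}\,x_{2i-1}}{(1-x_{2i-2}\,x_{2i-1})(1-x_{2i-1}\,x_{2i})}.\label{B}
\end{align}

\begin{theorem}\label{Tseries}
Let \eqref{decay} hold. For all large $n$,
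\begin{equation}\label{series}
c_n=\sum_{k=0}^\infty\bigl[A_k[S]\bigr]_n,\qquad a_n=\sum_{k=0}^\infty\bigl[B_k[r_+]\bigr]_n .
\end{equation}
For each $\ell\ge1$, the functions $r_+-\sum_{k<\ell}A_k[S]$ and $S-\sum_{k<\ell}B_k[r_+]$ are analytic in $\abs{z}<R^{2\ell+1}$.
\end{theorem}

\begin{remarks}
1. The case $\ell=1$ is result C.

2. We claim no novelty for the series themselves. The second one is the Neumann series for a Marchenko equation \cite{GC}, and it appears in other forms in \cite[Corollary~1]{MMS} and \cite{BIK}. The first is a multiple reflection series of Bremmer's type \cite{Bre}; see \cite{GZ} for related expansions. Simon \cite{Sim} expected that a Born series lay behind his argument. We give the proof because the exact form of the kernels matters later.
\end{remarks}

\begin{proof}
Fix $s\in(R^{-1},1)$ and $C$ with $\abs{a_n},\abs{c_n}\le Cs^n$ for $n\ge0$. The Taylor coefficients of each kernel have one sign. So the $k$th term of either series in \eqref{series}, expanded and summed in absolute value, is at most
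\begin{equation}\label{bound}
(Cs^n)^{2k+1}(1-s^2)^{-2k}.
\end{equation}
For large $n$, the sum of this over $k\ge\ell$ is $O(s^{(2\ell+1)n})$. It therefore suffices to prove \eqref{series}.

The function $r_N=f_N/f_N^\#$ is analytic in $1\le\abs{z}<\infty$ and is $O(z^N)$ at infinity. Its Fourier series is thus its Laurent series at infinity. By \eqref{rec},
\begin{equation}\label{ric}
r_N=(r_{N-1}+a_Nz^N)\sum_{m=0}^\infty(-\bar a_Nz^{-N}r_{N-1})^m ,
\end{equation}
where only finitely many terms contribute to each power of $z$. We claim that
\begin{equation}\label{words}
r_N=\sum_{k\ge0}(-1)^k\sum a_{n_0}\bar a_{n_1}a_{n_2}\cdots a_{n_{2k}}\,z^{n_0-n_1+\dots+n_{2k}},
\end{equation}
the inner sum being over words $n_0\le n_1>n_2\le n_3>\dots>n_{2k}$ with letters in $\{0,\dots,N\}$. This is clear for $N=0$. In general, cut a word by removing the letters $N$ in odd positions. The pieces are arbitrary words of the same shape with letters at most $N-1$, except that the first piece may also be the single letter $N$. This is the recursion \eqref{ric}, so \eqref{words} holds.

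Let $n$ be the exponent of $z$, and put $p_i=n_{2i-1}-n_{2i-2}\ge0$ and $q_i=n_{2i-1}-n_{2i}\ge1$. Then
\[
n_l=n+\sum_{i:\ l\le 2i-1}q_i+\sum_{i:\ l\ge2i-1}p_i .
\]
For $n\ge0$, the conditions $n_l\ge0$ are automatic. Let $N\to\infty$, using \eqref{bound} and the uniform convergence $r_N\to r$ on $\partial\bbD$. The sums over $p_i$ and $q_i$ are the geometric series in \eqref{A}, so we obtain the first formula.

For the second, fix $n\ge1$ and multiply the matrices in \eqref{rec} from index $n$ to infinity. On $\partial\bbD$, this gives $f=Uf_{n-1}+Vf_{n-1}^\#$ with absolutely convergent series
\[
U=\sum_{q\ge0}u_qz^q,\qquad V=\sum_{p\ge0}v_pz^{n+p},\qquad u_0=1,\quad v_0=a_n .
\]
Indeed, $U$ and $V$ are the sums of the products $(a_{j_1}z^{j_1})(\bar a_{j_2}z^{-j_2})\cdots$ over chains $j_1>j_2>\dots\ge n$ of even and odd length, respectively. The determinant $\Delta=\prod_{j\ge n}(1-\abs{a_j}^2)$ is constant. Inverting the matrix and dividing by $f^\#$, we get
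\[
U^\#r-V=\Delta f_{n-1}/f^\#,\qquad U-V^\#r=\Delta f_{n-1}^\#/f^\# .
\]
The right sides contain only powers $z^j$ with $j\le n-1$ and $j\le0$, respectively. Hence
\[
v_p=c_{n+p}+\sum_{q\ge1}c_{n+p+q}\,\bar u_q\quad(p\ge0),\qquad u_q=\sum_{p\ge0}c_{n+p+q}\,\bar v_p\quad(q\ge1).
\]
Once $\sum_{j>n}\abs{c_j}<1$, we may solve these equations by iteration in $\ell^\infty$. The result is
\begin{equation}\label{march}
a_n=v_0=c_n+\sum_{k\ge1}\ \sum_{q_i\ge1,\,p_i\ge0}c_{n+q_1}\bar c_{n+q_1+p_1}c_{n+p_1+q_2}\cdots\bar c_{n+q_k+p_k}c_{n+p_k},
\end{equation}
which is the second formula.
\end{proof}

\section{Two Examples}\label{s3}

The first example has a branch cut of the kind proposed in \cite{Sim}. The second shows what can happen on another sheet.

\begin{example}[A power times an exponential]\label{E1}
Let $a_n=tn^\beta R^{-n}$ for $n\ge1$, where $\beta$ and $t\ne0$ are real and all $\abs{a_n}<1$. Then $S=1+t\,\mathrm{Li}_{-\beta}(z/R)$ is analytic in $\bbC\setminus[R,\infty)$. With $q=R^{-2}$, \eqref{form} and \eqref{A} give
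\[
\bigl[A_k[S]\bigr]_n=(tn^\beta R^{-n})^{2k+1}\biggl(\frac{(-1)^kq^{k(k+1)/2}}{(1-q)^2\cdots(1-q^k)^2}+O(n^{-1})\biggr).
\]
So the exponents $\beta$ add while the rates multiply. For $\beta=0$ there is no error term, and $D^{-1}$ has poles at $R,R^3,R^5,\dots$. For every $\beta$, Theorems~\ref{Tupper} and~\ref{Tbranch} will show that $D^{-1}$ is analytic in $\bbC\setminus[R,\infty)$ and has only algebraic-logarithmic singularities on the cut.
\end{example}

\begin{example}[A square root]\label{E2}
Let $R>1$, let $\zeta$ be nonreal with $\abs{\zeta}>1$, and take $w$ proportional to $\abs{f}^{-2}$, where
\[
f(z)=(1-z/\zeta)(1-z/R)^{1/2}.
\]
Travel from $1$ along the real axis, once around $R$ on a small circle, and back to $1$. This changes $r$ to $-r$, and by result C it does not change $r-S$. So $S$ returns as $S-2f/f^\#$. This branch has a branch point at $1/R$ and a pole at $1/\bar\zeta$. Both lie inside $\bbD$, and the pole comes from a point where $D^{-1}$ is regular.

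Likewise, if $\beta=-1$ in Example~\ref{E1}, the same loop adds a nonzero constant to $S$. It therefore adds a nonzero multiple of $f^\#$ to $f$, and this branch of $D^{-1}$ is singular at $1/R$.
\end{example}

\section{Overview and Statement of the Main Results}\label{s4}

Our main theorem is the following classification.

\begin{theorem}\label{Tmain}
Let $\Omega\supsetneq\bbD$ be a domain and $Q=\bbC\setminus\Omega$. The following are equivalent:
\begin{itemize}
\item[(a)] $Q\cap\partial\bbD=\emptyset$ and $\bbG(Q)=Q$, that is, \eqref{cond} holds.
\item[(b)] For every measure, if $S$ continues analytically to $\Omega$, then so does $D^{-1}$.
\item[(c)] For every measure, if $D^{-1}$ continues analytically to $\Omega$, then so does $S$.
\end{itemize}
If ``analytically'' is replaced by ``meromorphically, with no poles on $\partial\bbD$,'' then each of {\rm(b)} and {\rm(c)} holds if and only if $\Omega=\{z\mid\abs{z}<\rho\}$ for some $\rho\in(1,\infty]$.
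\end{theorem}

\begin{remarks}
1. The set $Q=\{\abs{z}\ge R\}$ corresponds to result A. Discrete sets $Q$ correspond to result D, now with essential singularities allowed. Other admissible sets include rays $[R,\infty)$ and the sets generated by Cantor subsets of $(1,\infty)$.

2. When (a) holds, the standing assumption \eqref{meas} follows from the hypothesis of (b), by result A.

3. Poles on $\partial\bbD$ must be excluded. The weight $w=1-\cos\theta$ has $D=(1-z)/\sqrt2$ and $S=-z^{-1}\log(1-z)$; see \cite[Example~1.6.4]{OPUC}.
\end{remarks}

Theorem~\ref{Tmain} comes from a bound on the singular set together with its sharpness. Say that $F$ is \emph{analytic off} a closed set $K\subset\bbC\setminus\bbD$ if it continues analytically to the component of $\bbC\setminus K$ that contains $0$.

\begin{theorem}\label{Tupper}
Let $K\subset\{\abs{z}>1\}$ be closed in $\bbC$. If one of $S$ and $D^{-1}$ is analytic off $K$, then the other is analytic off $\bbG(K)$, and $S-r_+$ is analytic off $\bbG_3(K)$.
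\end{theorem}

\begin{theorem}\label{Tsharp}
Let $K\subset\{\abs{z}\ge1\}$ be closed and nonempty. Put
\[
K'=\begin{cases}\bbG(K)&\text{if }K\cap\partial\bbD=\emptyset,\\ \{z\mid\abs{z}>1\}&\text{otherwise.}\end{cases}
\]
Let $\omega_n\ge1$ with $\omega_n^{1/n}\to1$. There is a function $F$, analytic in $\bbC\setminus K$, with $F(0)=1$ and $\sum_{n\ge1}\omega_n\abs{[F]_n}\le\frac12$, that has the following property. Neither the function $D^{-1}$ of the measure with $S=F$, nor the function $S$ of the measure with $f=F$, continues meromorphically to any domain that contains $0$ and meets $K'$.
\end{theorem}

The case $K=\{1\}$ shows that exponential decay is the exact threshold. The $\alpha_n$ can decay faster than any given subexponential rate, with $S$ singular at one point only, while $\partial\bbD$ is a natural boundary for $D$.

We turn to branch points. A \emph{cut set} is a union of rays $\lambda[1,\infty)$, $\abs{\lambda}>1$, of which only finitely many meet any disk. A \emph{local expansion} at $z_0$ is a finite sum of terms
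\begin{equation}\label{local}
h(z)(z-z_0)^\beta\log^m(z-z_0),
\end{equation}
with $h$ analytic at $z_0$, $\beta\in\bbC$, and $m\in\{0,1,\dots\}$.

\begin{definition}
A function is \emph{algebraic-logarithmic} if it is analytic off a cut set $L$ and, near each $z_0\in L$, it is given by a local expansion on each side of the line through $0$ and $z_0$. The two expansions may differ.
\end{definition}

Among functions analytic near $\ol\bbD$, this class contains the meromorphic functions, the algebraic functions, and the solutions of Fuchsian equations.

\begin{theorem}\label{Tbranch}
$S$ is algebraic-logarithmic if and only if $D^{-1}$ is. If $L$ is a cut set for one of them, then $\bbG(L)$ is a cut set for the other.
\end{theorem}

Next we remove the cuts. A \emph{path} is a Lipschitz map $\gamma\colon[0,1]\to\bbC\setminus\{0\}$ with $\abs{\gamma(0)}=1$. It \emph{avoids} $E$ if $\gamma(t)\notin E$ for $t>0$, and it is \emph{outgoing} if $\abs{\gamma}$ is nondecreasing.

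\begin{definition}
For $F$ analytic near $\partial\bbD$, let $\Sigma(F)$ be the set of endpoints $\gamma(1)$ of paths along which $F$ continues analytically for $t<1$ but not up to $t=1$.
\end{definition}

So $\Sigma(F)$ collects the singularities on all sheets. It may be countable and dense. Put $E^\#=\{1/\bar z\mid z\in E\}$ and $\widehat\bbG(E)=\bbG(E\cup E^\#)$. Finite sets count as countable.

\begin{theorem}\label{Tsheets}
Let \eqref{decay} hold.
\begin{itemize}
\item[(a)] Let $Q\subset\{\abs{z}>1\}$ be closed in $\bbC$, with $\bbG(Q)=Q$. Then $S$ continues along every outgoing path avoiding $Q$ if and only if $D^{-1}$ does.
\item[(b)] $\Sigma(S)$ is countable if and only if $\Sigma(D^{-1})$ is. In that case,
\begin{equation}\label{sheets}
\Sigma(D^{-1})\subset\widehat\bbG(\Sigma(S)),\qquad \Sigma(S)\subset\widehat\bbG(\Sigma(D^{-1})\cup Z),
\end{equation}
where $Z\subset\bbC\setminus\{0\}$ is the set of zeros of all branches of $D^{-1}$.
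\end{itemize}
\end{theorem}

By Example~\ref{E2}, $\widehat\bbG$ cannot be replaced by $\bbG$ in either inclusion, and $Z$ cannot be dropped.

Finally, we return to poles. For a particular measure, cancellations can remove points of $\bbG(T_S)$ from $T_D$, as noted in \cite{Sim}. We do not determine all possible pairs $(T_S,T_D)$, but we show that $T_S\cup T_D$ is always empty or infinite.

\begin{theorem}\label{Tfinite}
Let \eqref{decay} hold. If $S$ and $D^{-1}$ are meromorphic in $\bbC$ and each has finitely many poles, then both are entire.
\end{theorem}

Theorem~\ref{Tupper} is proven in Section~\ref{s5}, and Theorems~\ref{Tsharp}, \ref{Tmain}, and~\ref{Tfinite} in Section~\ref{s6}. Sections~\ref{s7} and~\ref{s8} deal with Theorems~\ref{Tbranch} and~\ref{Tsheets}.

\section{The Single-Valued Result}\label{s5}

We first adapt the contour argument of Hadamard's theorem \cite{Had,Mul} to \eqref{form}.

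\begin{lemma}\label{Lhad}
Let $K_i\subset\{\abs{z}>1\}$ be closed in $\bbC$, and let $F_i$ be analytic off $K_i$. Then the product set $K_0\cdots K_{2k}$ is closed, and $P[F_0,\dots,F_{2k}]$ is analytic off it.
\end{lemma}

\begin{proof}
Multiplication is continuous on $\{1\le\abs{z}\le\infty\}$, and the sets $K_i\cup\{\infty\}$ are compact. So the product set is closed. Let $U\ni0$ be a bounded domain whose closure misses it. By compactness, there are open neighborhoods $W_i\subset\{1<\abs{z}\le\infty\}$ of $K_i\cup\{\infty\}$ such that $W_0\cdots W_{2k}$ misses $\ol U$.

Extend $F_i$ by zero to the other components of $\bbC\setminus K_i$. The set $\bbC\setminus W_i$ is a compact subset of $\bbC\setminus K_i$ containing $\ol\bbD$, so Cauchy's formula holds on it for some cycle $\Gamma_i$ in $W_i\setminus(K_i\cup\{\infty\})$. Thus \eqref{int} holds with $d\nu_i=F_i(\lambda)\,d\lambda/(2\pi i\lambda)$ on $\Gamma_i$, and its right side is analytic in $U$. An increasing sequence of such $U$ exhausts the required component.
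\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tupper}]
Choose $R>1$ with $K\subset\{\abs{z}\ge R\}$. By result A, \eqref{decay} holds. Since $\bbG^{(2k+1)}(K)\subset\{\abs{z}\ge R^{2k+1}\}$, the sets $\bbG(K)$ and $\bbG_3(K)$ are closed. By \eqref{fr}, one of $S$ and $r_+$ is analytic off $K$.

Suppose it is $S$. Let $U\ni0$ be a bounded domain missing $\bbG_3(K)$, and choose $\ell$ with $U\subset\{\abs{z}<R^{2\ell+1}\}$. By Theorem~\ref{Tseries}, $r_+-S$ is $\sum_{1\le k<\ell}A_k[S]$ plus a function analytic in $U$. By Lemma~\ref{Lhad}, each term continues to $U$. So $r_+-S$ is analytic off $\bbG_3(K)$. Hence $r_+$ is analytic off $K\cup\bbG_3(K)=\bbG(K)$, and by \eqref{fr} so is $f$. The other case is the same, with $B_k[r_+]$ in place of $A_k[S]$.
\end{proof}

The next proposition recovers result D and adds a formula for the residues, which we need in Section~\ref{s6}.

\begin{proposition}\label{Ppoles}
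Let \eqref{decay} hold, and let $(F,H,P_k)$ be $(S,r_+,A_k)$ or $(r_+,S,B_k)$. If $F$ is meromorphic in $\abs{z}<\rho\le\infty$ with pole set $T$, then $H$ is meromorphic there with poles in $\bbG(T)$. If the principal parts of $F$ are $t_\lambda(1-z/\lambda)^{-1}$, then that of $H$ at $z_0$ is $(1-z/z_0)^{-1}$ times
\begin{equation}\label{res}
\sum_{k\ge0}\ \sum_{\substack{\lambda_i\in T\\ \lambda_0\bar\lambda_1\cdots\lambda_{2k}=z_0}}t_{\lambda_0}\bar t_{\lambda_1}\cdots t_{\lambda_{2k}}\,P_k(\lambda_0^{-1},\bar\lambda_1^{-1},\dots,\lambda_{2k}^{-1}).
\end{equation}
\end{proposition}

\begin{proof}
For $1<\rho'<\rho$, we have $[F]_n=\sum p_\lambda(n)\lambda^{-n}+O(\rho'^{-n})$, with finitely many polynomials $p_\lambda$. Insert this in \eqref{form}. Terms containing an error factor are $O(\rho'^{-n})$. Each other term is a polynomial in $n$ times $(\lambda_0\bar\lambda_1\cdots\lambda_{2k})^{-n}$. If $p_\lambda=t_\lambda$, that polynomial is the summand in \eqref{res}. Now apply Theorem~\ref{Tseries} with $R^{2\ell+1}>\rho'$.
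\end{proof}

\section{The Sharpness Results}\label{s6}

Say that a finite set $T\subset\{\abs{z}>1\}$ is \emph{generic} if the real and imaginary parts of its points are algebraically independent over $\mathbb Q$. Any finite set can be made generic by an arbitrarily small displacement. The absence of cancellation in a generic situation was pointed out, for the direct problem, in \cite[Section~4]{Sim}.

\begin{lemma}\label{Lgen}
Suppose one of $S$ and $f$ is rational, with simple poles forming a generic set $T$. Then the other is meromorphic in $\bbC$ and has a pole at every point of $\bbG(T)$.
\end{lemma}

\begin{proof}
By \eqref{fr}, Proposition~\ref{Ppoles} applies. By independence, two representations of $z_0\in\bbG(T)$ have the same $k$, and they differ by permuting the even positions among themselves and the odd positions among themselves. So the product of the $t$'s is a common nonzero factor in \eqref{res}. What remains is a rational function over $\mathbb Q$, evaluated at the algebraically independent numbers $\lambda^{-1},\bar\lambda^{-1}$, $\lambda\in T$. That function is not identically zero, since its summands have the same strict sign when all variables lie in $(0,1)$. So its value is nonzero.
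\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tsharp}]
We will create singularities with Lemma~\ref{Lgen} while pushing the poles of $F$ toward $K$.

Let $\|F\|=\sum_{n\ge1}\omega_n\abs{[F]_n}$, and let $\calB_0$ be the complete metric space of $F$ with $F(0)=1$ and $\|F\|\le\frac12$. Every sequence in $\bbD$ is a sequence of Verblunsky coefficients, and a summable one gives a measure obeying \eqref{meas} \cite[Section~1.7 and Chapter~5]{OPUC}. So each $F\in\calB_0$ is the $S$ of a measure; call its $f$ function $N_1(F)$. Also, $F$ is the $f$ of the measure with $w$ proportional to $\abs{F}^{-2}$; call its $S$ function $N_2(F)$.

Both maps are continuous from $\calB_0$ to the analytic functions on $\bbD$, with locally uniform convergence. For $N_1$, this follows from \eqref{rec}, which gives $\abs{f-f_n}\le2\sum_{j>n}\abs{a_j}$ on $\ol\bbD$. For $N_2$, it holds because each $\alpha_n$ is bounded by $1$ and depends continuously on the moments.

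Let $U\ni0$ be a bounded domain and $M$ a positive integer. Let $\calC(U,M)$ be the set of $H$ analytic in $\bbD$ for which there is a polynomial $p$ such that
\begin{itemize}
\item[(i)] $\deg p\le M$, and the largest coefficient of $p$ has modulus $1$;
\item[(ii)] the germ of $pH$ at $0$ continues analytically to $U$, with $\abs{pH}\le M$ there.
\end{itemize}
By Montel's theorem, $\calC(U,M)$ is closed. A function meromorphic in $\bbC$ with more than $M$ poles in $U$ does not belong to it. On the other hand, suppose $H$ continues meromorphically to a domain that contains $0$ and meets $K'$. Then $H\in\calC(U,M)$ for some $M$ and some connected finite union $U$ of rational disks that contains $0$ and meets $K'$. Enumerate all triples consisting of such a $U$, an integer $M$, and one of our two maps as $(U_j,M_j,N^{(j)})$, $j\ge1$. We need $N^{(j)}(F)\notin\calC(U_j,M_j)$ for all $j$.

Let $K_j=\{z\mid\abs{z}>1,\ \dist(z,K)<2^{-j}\}$. We claim that
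\begin{equation}\label{reach}
K'\subset\bbG(K_j).
\end{equation}
If $K$ misses $\partial\bbD$, then $K\subset K_j$. Otherwise take $\zeta\in K\cap\partial\bbD$, and write a given $z\in K'$ as $\zeta e^u$ with $\operatorname{Re}u>0$. For large $k$, the points $\lambda=\zeta e^{u/(2k+1)}$ and $\lambda'=\zeta e^{\bar u/(2k+1)}$ lie in $K_j$, and $\lambda^{k+1}(\ol{\lambda'})^k=z$. This proves \eqref{reach}.

Starting from $F_0=1$, we construct rational functions $F_j$ and closed balls $\calB_j\subset\calB_{j-1}$, centered at $F_j$ and of positive radius at most $2^{-j}$, such that
\begin{itemize}
\item[(1)] the poles of $F_j$ are simple and form a generic set $T_j\subset K_j$;
\item[(2)] $\abs{F_j-F_{j-1}}\le2^{-j}$ on $\bbC\setminus K_{j-1}$;
\item[(3)] $N^{(j)}(\calB_j)$ misses $\calC(U_j,M_j)$.
\end{itemize}
Let $\lambda\in T_{j-1}$, and choose $\zeta\in K$ with $\abs{\lambda-\zeta}<2^{1-j}$. The set $\{\abs{z}>1,\ \abs{z-\zeta}<2^{1-j}\}$ is connected and meets $K_j$. So there is a domain $O\ni\lambda$ that meets $K_j$ and has compact closure in $K_{j-1}$. By Runge's theorem, $(z-\lambda)^{-1}$ is a uniform limit on $\bbC\setminus O$ of rational functions with poles in $O\cap K_j$. Splitting multiple poles, we may take them simple. Since $\bbC\setminus O$ contains a disk of radius larger than $1$ and $\omega_n^{1/n}\to1$, the convergence also holds in $\|\cdot\|$. Replace each pole term of $F_{j-1}$ by such an approximation.

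By \eqref{reach}, some product $\lambda_0\bar\lambda_1\cdots\lambda_{2k}$ of points of $K_j$ lies in $U_j$. Add simple poles with tiny residues at $\lambda_1,\dots,\lambda_{2k}$ and at $M_j+1$ points near $\lambda_0$. Then move all poles slightly to obtain a generic set $T_j$, and add a constant to restore the value $1$ at $0$. If all changes are small enough, the resulting $F_j$ lies in the interior of $\calB_{j-1}$ and obeys (1) and (2), and $\bbG(T_j)$ has more than $M_j$ points in $U_j$. By Lemma~\ref{Lgen}, $N^{(j)}(F_j)\notin\calC(U_j,M_j)$. By continuity, (3) holds for a small ball.

The $F_j$ converge to some $F\in\bigcap_j\calB_j$. Any compact subset of $\bbC\setminus K$ misses $K_j$ for large $j$, so $F$ is analytic in $\bbC\setminus K$ by (1) and (2). By (3), it has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
Theorem~\ref{Tupper} with $K=Q$ shows that (a) implies (b) and (c). If (a) fails, then $Q$ is nonempty and the set $Q'$ of Theorem~\ref{Tsharp} meets $\Omega$. So (b) and (c) both fail.

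In the meromorphic version, (b) and (c) hold for $\Omega=\{\abs{z}<\rho\}$ by \eqref{fr} and Proposition~\ref{Ppoles}. Let $\Omega$ be any other domain, and let $\lambda\in Q$ have least modulus. If $\abs{\lambda}=1$, apply Theorem~\ref{Tsharp} to $K=\{\lambda\}$.

Suppose $\abs{\lambda}>1$. Since $\Omega$ contains a point of modulus larger than $\abs{\lambda}$, there is a generic set $\{\zeta_1,\zeta_2\}$ with $z_0=\lambda\bar\zeta_1\zeta_2\in\Omega$. Repeat the last proof with $K=\{\lambda\}$ and with $\{z_0\}$ in place of $K'$, but give $F_0$ two small simple pole terms at $\zeta_1,\zeta_2$ and never alter them. At step $j$, the $M_j+1$ new poles $\lambda'$ are placed so near $\lambda$ that $\lambda'\bar\zeta_1\zeta_2\in U_j$. The pole set can be made generic without moving $\zeta_1,\zeta_2$. The limit $F$ is meromorphic in $\bbC\setminus\{\lambda\}\supset\Omega$ with no poles on $\partial\bbD$, while neither $N_1(F)$ nor $N_2(F)$ is meromorphic in $\Omega$.
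\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tfinite}]
Suppose not. By result A, both $S$ and $r_+$ have poles. So $a_n=\hat a_n+O(\veps^n)$ and $c_n=\hat c_n+O(\veps^n)$ for every $\veps>0$, where $\hat a$ and $\hat c$ are nonzero exponential polynomials $\sum p_\lambda(n)\lambda^{-n}$ with $\abs{\lambda}>1$.

Write $\hat c_n=u^TX^nv$ with a matrix $X$ of least possible size. Then $X$ is invertible with spectrum in $\bbD$, $v$ is cyclic for $X$, and $u$ is cyclic for $X^T$. Hence
\[
W_1=\sum_{q\ge1}X^qvv^*X^{*q},\qquad W_2=\sum_{p\ge0}X^{*p}\bar uu^TX^p
\]
are positive definite. Replacing $c$ by $\hat c$ changes \eqref{march} by $O(\veps^n)$, by the estimate that gave \eqref{bound}. The series becomes geometric, so for large $n$,
\[
\hat a_n+O(\veps^n)=u^TX^n\sum_{k\ge0}(W_1X^{*n}W_2X^n)^kv=u^TY_n^{-1}v,
\]
where $Y_n=X^{-n}-W_1X^{*n}W_2$. The exponential polynomial $\hat a_n\det Y_n-u^T(\operatorname{adj}Y_n)v$ therefore decays faster than every exponential, so it vanishes for all $n\in\mathbb Z$. As $n\to-\infty$, both $X^{-n}$ and $(W_1X^{*n}W_2)^{-1}$ tend to $0$. Thus $Y_n$ is eventually invertible, $Y_n^{-1}\to0$, and $\hat a_n\to0$. This is impossible, because $\sum_{n\ge0}\hat a_{-n}z^n$ has a pole in $\bbD$.
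\end{proof}

\section{The Branch Point Result}\label{s7}

Algebraic-logarithmic singularities of ordinary Hadamard products were studied by Jungen \cite{Jun}. Here we must allow a kernel, and also several branch points on one ray, since $\lambda$ and $\lambda\abs{\lambda}^2$ always have the same argument.

\begin{lemma}\label{Lbranch}
If $F_0,\dots,F_{2k}$ are algebraic-logarithmic and $P$ is analytic in $\bbD^{2k+1}$, then $H=P[F_0,\dots,F_{2k}]$ is algebraic-logarithmic.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lhad}, $H$ is analytic off the product of the cut sets, which is a cut set. Fix a point $z_0$ on it and $\rho>\abs{z_0}$. We find a local expansion on the clockwise side of $z_0$; the other side is symmetric.

Call a point of a cut of $F_i$ in $\abs{z}\le\rho$ a \emph{vertex} if it is the tip of the cut, or has modulus $\rho$, or if $F_i$ fails to continue analytically to it from one of the two sides. A local expansion is analytic at nearby points other than its center. So by compactness there are finitely many vertices.

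\smallskip
\emph{Step 1: Reduction to bounded functions.} Termwise integration shows that a primitive of \eqref{local} is a constant plus terms of the same form with $\beta$ raised by $1$. Hence, for large $p$, we can write $F_i=F_i(0)+(z\frac{d}{dz})^pG_i$, where $G_i$ is algebraic-logarithmic and all its nonanalytic terms at the vertices have $\operatorname{Re}\beta>0$. In \eqref{form}, expand $\prod_i(n+j_i)^p$ in powers of $n$. This expresses $H$ as a constant plus a finite sum of terms $(z\frac{d}{dz})^lP^{(l)}[G_0,\dots,G_{2k}]$, with $P^{(l)}$ analytic in $\bbD^{2k+1}$. Derivatives of local expansions are local expansions. So we may assume that the $F_i$ themselves have the property of the $G_i$.

\smallskip
\emph{Step 2: Choice of the measures.} Cauchy's formula in the cut disk gives $[F_i]_n=\int\lambda^{-n}d\nu_i$. Here $\nu_i$ consists of a measure on $\abs{\lambda}=\rho$ and, on each segment $I$ between consecutive vertices, the jump of $F_i$ times $d\lambda/(2\pi i\lambda)$. The jump is analytic at interior points of $I$ and has bounded local expansions at its ends. For small $\veps$, it therefore continues to $\{\lambda e^{it}\mid\lambda\in I,\ 0\le t\le\veps\}$, and we may replace $I$ by the other three sides of this region. Now $\nu_i$ is a finite sum of measures of three kinds:
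\begin{itemize}
\item[(i)] a measure on $\abs{\lambda}=\rho$;
\item[(ii)] measures on the segments $e^{i\veps}I$;
\item[(iii)] measures $\phi(t)\,dt$ on arcs $\lambda=ve^{it}$, $0\le t\le\veps$, where $v$ is a vertex and $\phi$ is a local expansion at $t=0$ with all $\operatorname{Re}\beta\ge0$.
\end{itemize}

Consider the finitely many rays from $0$ through products $v_0\cdots v_{2k}$ of vertices. One of them contains $z_0$. Take $(2k+1)\veps$ smaller than $\pi$ and than all angles between these rays. In $\abs{z}<\rho$, the right side of \eqref{int} is then analytic apart from the sectors in $\abs{z}>1$ of opening $(2k+1)\veps$ on the counterclockwise side of the rays. The remaining region is star-shaped, so \eqref{int} represents $H$ on the clockwise side of $z_0$. Every term that involves a measure of kind (i) or (ii) is analytic at $z_0$.

\smallskip
\emph{Step 3: The arcs.} A term with only measures of kind (iii) is analytic off an arc that meets our ray at most at $v_0\cdots v_{2k}$. So we may assume that this product is $z_0$. Put $z=z_0e^{iu}$. Up to a function analytic at $u=0$, the term is
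\begin{equation}\label{cauchy}
\int_0^\delta\frac{\psi(t)\,dt}{i(t-u)},\qquad
\psi(t)=t^{2k}\int P\Bigl(\frac{e^{-its_0}}{v_0},\dots,\frac{e^{-its_{2k}}}{v_{2k}}\Bigr)\prod_l\phi_l(ts_l)\,ds .
\end{equation}
Here $\delta$ is small, and $s$ runs over the simplex $s_l\ge0$, $\sum s_l=1$. Writing $\log(ts_l)=\log t+\log s_l$, we see that $\psi$ is a finite sum of terms $h(t)t^\beta\log^mt$, with $\operatorname{Re}\beta\ge0$ and $h$ analytic in $\abs{t}\le\delta$.

Choose a polynomial $q$ with $q(y)-e^{2\pi i\beta}q(y+2\pi i)=y^m$. Then $h(t)t^\beta\log^mt$ is the jump across $(0,\delta)$ of $h(u)u^\beta q(\log u)$, where $0<\arg u<2\pi$. By Cauchy's formula in the slit disk, its contribution to \eqref{cauchy} is $2\pi h(u)u^\beta q(\log u)$ plus a function analytic at $0$. Since $u/(z-z_0)$ is analytic and nonzero at $z_0$, this is a local expansion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tbranch}]
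Either hypothesis implies \eqref{decay}. By \eqref{fr}, we may replace $D^{-1}$ by $r_+$. Theorem~\ref{Tupper} gives analyticity off the cut set $\bbG(L)$. In any disk, Theorem~\ref{Tseries} writes the function in question as an analytic function plus finitely many terms covered by Lemma~\ref{Lbranch}.
\end{proof}

\section{The Multivalued Result}\label{s8}

We need three lemmas. The first is a version, for Lipschitz paths, of a fact from Khovanskii's theory of functions with countably many singular points \cite{Kho}. For a germ at a point $z\ne0$, let $\eta$ be the smaller of $1$ and its radius of convergence in the variable $\log z$. Along a path, $\eta$ is a Lipschitz function of $t$. A continuation defined for $t<t_*$ extends to $t_*$ if and only if $\eta$ does not tend to $0$.

\begin{lemma}\label{Lavoid}
If $E$ is countable and $F$ continues along every path avoiding $E$, then $\Sigma(F)\subset E$.
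\end{lemma}

\begin{proof}
Suppose $F$ continues along $\gamma$ for $t<1$ with $\eta(t)\to0$, and $\gamma(1)\notin E$. For complex $s$ with $\abs{s}<\frac12$, the path $\gamma_s(t)=\gamma(t)e^{st\eta(t)}$ has the same endpoints. Re-expanding the germs gives a continuation along $\gamma_s$ for $t<1$, and its radii still tend to $0$. The values of $s$ for which $\gamma_s$ meets a given point at some $t\in(0,1)$ lie on countably many locally Lipschitz curves, so they form a null set. Hence some $\gamma_s$ avoids $E$, which is a contradiction.
\end{proof}

The second lemma replaces \eqref{fr} for paths that enter $\bbD$.

\begin{lemma}\label{Lglue}
Let $\Psi_+$ and $\Psi_-$ be vector functions, analytic in $\abs{z}<1+\delta$ and in $\abs{z}>1-\delta$, respectively. Suppose $\Psi_+=J\Psi_-$ near $\partial\bbD$, where $J$ is an analytic matrix with constant nonzero determinant. If $J$ continues along every path avoiding $E$, then so do $\Psi_\pm$.
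\end{lemma}

\begin{proof}
By uniform continuity, a path can be divided at points of $\partial\bbD$ into finitely many pieces, each lying in one of the two regions. We use induction on the number of pieces. Suppose the first lies in $\abs{z}<1+\delta$. Then $\Psi_+$ continues along it. If more pieces follow, $\Psi_+$ has arrived on $\partial\bbD$ with its original germ, so it continues along them by induction. Thus $\Psi_+$ continues along the whole path, and so does $\Psi_-=J^{-1}\Psi_+$. The other case is symmetric.
\end{proof}

For the third lemma, we move the cycle in \eqref{int} by a flow whose speeds are distances to singularities. This device comes from resurgence theory: see Sauzin \cite{Sau}, Kamimoto-Sauzin \cite{KS}, and, for Hadamard products, \cite{LSS}. In our case the cycle must also avoid the poles of the kernel, and this is what produces the reflected points.

\begin{lemma}\label{Lflow}
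Let $F$ be analytic near $\ol\bbD$, and let $P$ be $A_k$ or $B_k$.
\begin{itemize}
\item[(a)] Let $Q$ be as in Theorem~\ref{Tsheets}(a). If $F$ continues along every outgoing path avoiding $Q$, then so does $P[F]$.
\item[(b)] $P[F]$ continues along every path avoiding $\widehat\bbG(\Sigma(F))$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\sigma>1$ close to $1$ and $z$ near $\partial\bbD$, \eqref{int} has the form
\begin{equation}\label{torus}
P[F](z)=\int_{\abs{\lambda_0}=\dots=\abs{\lambda_{2k}}=\sigma}\ \prod_{j=1}^mg_j(\chi_j)\prod_{l=0}^{2k}\frac{d\lambda_l}{2\pi i\lambda_l},
\end{equation}
where the $\chi_j$ are monomials of three types:
\begin{itemize}
\item[(i)] $\chi_j=\lambda_l$, with $g_j(\chi)=F(\chi)$ for even $l$ and $\ol{F(\bar\chi)}$ for odd $l$;
\item[(ii)] $\chi_j=\lambda_a\lambda_{a+1}\cdots\lambda_{b-1}$ with $b-a$ even, and $g_j=1/(\chi-1)$ or $\chi/(\chi-1)$;
\item[(iii)] $\chi_m=z/(\lambda_0\cdots\lambda_{2k})$, with $g_m=1/(1-\chi)$.
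\end{itemize}
Let $Y$ be the space of tuples $(z,\lambda,\xi_1,\dots,\xi_m)$, where $z,\lambda_l\ne0$ and $\xi_j$ is a germ at $\chi_j(z,\lambda)$ obtained by continuing $g_j$ in $\bbC\setminus\{0\}$. It is a complex manifold with local coordinates $\log z,\log\lambda_l$. On each fiber $z=\text{const}$, the integrand of \eqref{torus} is a holomorphic form of top degree, hence closed.

Given a path $\gamma$, it suffices to deform the torus continuously through Lipschitz cycles $C_t$ in $Y$, with $C_t$ in the fiber over $\gamma(t)$. Indeed, by compactness we can move $C_t$ to the fiber over any $z$ near $\gamma(t)$, keeping $\lambda$ fixed. Integration gives an analytic germ at $\gamma(t)$. For nearby values of $t$, the cycles over $z$ are uniformly close, hence homotopic, so the germs agree by Stokes' theorem.

\smallskip
(a) Measure distances in the metric $\abs{d\lambda}/\abs{\lambda}$, truncated at $1$. Let $d_l$ be the distance from $\lambda_l$ to $Q$ for even $l$, and from $\bar\lambda_l$ to $Q$ for odd $l$. Let $d$ be the distance from $\chi_m$ to $1$, and $W=d+\sum d_l$. Since $\bbG(Q)=Q$, the triangle inequality gives $W\ge\dist(z,Q)$, which is bounded below on $\gamma$. Solve
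\[
z=\gamma(t),\qquad(\log\lambda_l)'=\frac{d_l}{W}\,\frac{\gamma'}{\gamma},\qquad\text{so that}\quad(\log\chi_m)'=\frac dW\,\frac{\gamma'}{\gamma}.
\]
By Gronwall's inequality, $d$ and all $d_l$ stay positive. Each $\abs{\lambda_l}$ is nondecreasing. So the factors of type (i) continue along the solutions, and the monomials of type (ii) keep modulus larger than $1$. The flow therefore lifts to $Y$ and gives the cycles $C_t$.

\smallskip
(b) Call $I\subset\{1,\dots,m\}$ \emph{free} if there is a vector $v_I$ such that moving $(\log z,\log\lambda)$ in the direction $(1,v_I)$ leaves $\chi_j$ fixed for all $j\in I$. Choose one $v_I$ for each free $I$. The empty set is free. With $\eta_j=\eta(\xi_j)$, put
\[
w_I=\prod_{j\notin I}\eta_j,\qquad W=\sum_{I\text{ free}}w_I>0,
\]
and consider on $Y$ the equation
\begin{equation}\label{ode}
(\log z,\log\lambda)'=\frac{\gamma'}{\gamma}\sum_{I\text{ free}}\frac{w_I}{W}\,(1,v_I),\qquad z(0)=\gamma(0).
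\end{equation}
Its right side is bounded, measurable in $t$, and locally Lipschitz on $Y$. Along a solution, $z=\gamma(t)$. Only the sets $I$ with $j\notin I$ move $\chi_j$, so
\begin{equation}\label{gron}
\abs{\eta_j'}\le\abs{(\log\chi_j)'}\le C\min(1,\eta_j/W).
\end{equation}
We need to show that each solution starting on the torus exists on $[0,1]$. The flow then gives the cycles $C_t$.

Suppose a solution exists on $[0,t_*)$, with $0<t_*\le1$, and has no limit in $Y$. By \eqref{gron}, the $\log\chi_j$ and $\eta_j$ have limits, so $I_0=\{j\mid\eta_j\to0\}$ is nonempty. If $I_0$ were free, then $W\ge w_{I_0}$ would be bounded below, and \eqref{gron} would keep every $\eta_j$ away from $0$. So $I_0$ is not free. By linear algebra, $\log z$ is a linear combination of the forms $\log\chi_j$, $j\in I_0$. Hence $m\in I_0$, and $\sum_l\log\lambda_l$ is a combination of the other forms indexed by $I_0$.

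Draw a graph on $\{0,\dots,2k+1\}$, with an edge $\{a,b\}$ whenever $\lambda_a\cdots\lambda_{b-1}$ is one of the $\chi_j$, $j\in I_0$. In the variables $y_b=\sum_{l<b}\log\lambda_l$, this edge is the form $y_b-y_a$, and $y_{2k+1}-y_0$ is in the span of the edges. So a chain of edges joins $0$ to $2k+1$. (Otherwise, set $y=0$ on the component of $0$ and $y=1$ elsewhere.)

At time $t_*$, the monomials of types (ii) and (iii) indexed by $I_0$ equal $1$. Those of type (i) obey $\lambda_l\in\Sigma(F)$ for even $l$ and $\bar\lambda_l\in\Sigma(F)$ for odd $l$. Thus $\gamma(t_*)=\lambda_0\cdots\lambda_{2k}$ is the product of the factors $\lambda_l^{\pm1}$ contributed by the unit steps of the chain. The other steps preserve parity. So the unit steps go alternately from even to odd and from odd to even, beginning and ending with the former. A step from even to odd contributes $\lambda_l$ with $l$ even or $\lambda_l^{-1}$ with $l$ odd, and this lies in $\Sigma(F)\cup\Sigma(F)^\#$. A step from odd to even contributes the conjugate of such a point. Therefore $\gamma(t_*)\in\widehat\bbG(\Sigma(F))$, contrary to assumption.
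\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tsheets}]
Any path lies in $\abs{z}<R^{2\ell+1}$ for some $\ell$. By Theorem~\ref{Tseries}, both parts of Lemma~\ref{Lflow} therefore hold with the pair $(F,P[F])$ replaced by $(S,r_+)$ or by $(r_+,S)$. Outgoing paths stay in $\abs{z}\ge1$, so (a) follows from \eqref{fr}.

For (b), suppose $\Sigma(S)$ is countable. Then $E=\widehat\bbG(\Sigma(S))$ is countable and $E^\#=E$. So $r_+$ and $r_+^\#$ continue along every path avoiding $E$. The function $g=r_-f^\#$ is analytic in $\abs{z}>1-\delta$, including infinity. By \eqref{fr}, $f=r_+f^\#+g$, and so $f^\#=r_+^\#f+g^\#$. That is,
\[
\begin{pmatrix}f\\ g^\#\end{pmatrix}=\begin{pmatrix}r_+&1\\ 1-r_+r_+^\#&-r_+^\#\end{pmatrix}\begin{pmatrix}f^\#\\ g\end{pmatrix}.
\]
The determinant is $-1$, so Lemmas~\ref{Lglue} and~\ref{Lavoid} give $\Sigma(f)\subset E$.

Conversely, suppose $\Sigma(f)$ is countable. The Riemann surface of $f$ is second countable, so $Z$ is countable. The function $r=f/f^\#$ continues along every path avoiding the countable set $E=\Sigma(f)\cup\Sigma(f)^\#\cup Z^\#$. Applying the same two lemmas to
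\[
\begin{pmatrix}r_+\\ 1\end{pmatrix}=\begin{pmatrix}-1&r\\ 0&1\end{pmatrix}\begin{pmatrix}r_-\\ 1\end{pmatrix}
\]
gives $\Sigma(r_+)\subset E$. So $S$ continues along every path avoiding the countable set $\widehat\bbG(E)=\widehat\bbG(\Sigma(f)\cup Z)$. Lemma~\ref{Lavoid} completes the proof of \eqref{sheets}.
\end{proof}

\end{document}
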